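\documentclass[twoside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\begin{document}

\title{Generalized Exponential Maps and Frobenius Lifts on a Cartan Subalgebra}
\author{Claude}
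\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a classical group or an adjoint group of exceptional type, and let $p$ be a good prime. Sobaje proved that an analogue of the Artin--Hasse exponential, due to Deligne in the exceptional types, is defined over $\Zp$ and reduces modulo $p$ to a Springer isomorphism that embeds truncated Witt groups in $G$.

We give a short proof of this theorem which is the same for all root systems. An equivariant lift of the $[p]$-mapping restricts to a lift of Frobenius on a Cartan subalgebra, so Dwork's lemma makes the exponential integral there, and conjugation spreads the integrality to the whole Lie algebra. The Springer isomorphism and its inverse then appear as restrictions of polynomial maps. The proof uses no regular nilpotent elements, no normality theorem, and no previously known Springer isomorphism.
\end{abstract}

\maketitle

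\section{Introduction}

\noindent\textit{Notation.} We fix a prime $p$ and an algebraically closed field $\Bbbk$ of characteristic $p$, and we put $R=\Zp$. The letter $G$ stands for a split reductive group scheme over $R$, with Borel subgroup $B=T\ltimes U$. The Lie algebras of $G$, $T$, $U$ are $\g$, $\ft$, $\fu$, also regarded as affine spaces over $R$. A subscript indicates base change. The roots of $U$ form the positive system $\Phi^+$, and $h$ is the Coxeter number, so that the highest root has height $h-1$. For $K=\C$ or $\Bbbk$, the nilpotent and unipotent varieties are written $\cN(\g_K)$ and $\cU(G_K)$. Finally, $\cW_r$ is the group scheme of Witt vectors of length $r$.

\subsection{} A \emph{Springer isomorphism} for $G_K$ is a $G_K$-equivariant isomorphism of varieties $\cN(\g_K)\to\cU(G_K)$. Such maps go back to \cite{Sp}. Over $\C$ the exponential is an example, and it has the further merit of taking lines to additive subgroups. In characteristic $p$ a unipotent element may have order greater than $p$, and Witt groups must take the place of the additive group. Following Sobaje \cite{So2}, we call a Springer isomorphism $\phi$ for $G_\Bbbk$ a \emph{generalized exponential map} if, whenever $X^{[p^r]}=0\ne X^{[p^{r-1}]}$, the morphism
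\[
\phi_X\colon \cW_{r,\Bbbk}\to G_\Bbbk,\qquad
\phi_X(a_0,\ldots,a_{r-1})=\prod_{i=0}^{r-1}\phi\bigl(a_iX^{[p^i]}\bigr),
\]
is a homomorphism and a closed embedding.

For classical groups the Artin--Hasse series provides such a map \cite{M,So1}. For exceptional groups, existence was first deduced in \cite{So1} from work of Seitz \cite{Sei}. The main theorem of \cite{So2} gives one explicit formula over $R$ that covers both cases. Our purpose is to give a simpler proof of that theorem.

\subsection{Statement of main result}\label{statement}
Let $G\subseteq GL(V)$ be one of the following:
\begin{itemize}
\item[(i)] $GL_n$ ($n\ge2$) in its natural representation, with $p$ arbitrary;
\item[(ii)] $SO_n$ ($n\geq 3$) or $Sp_{2n}$ in its natural representation, with $p$ odd;
\item[(iii)] an adjoint group of exceptional type in its adjoint representation, with $p$ good (that is, $p>3$, and $p>5$ for $E_8$).
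\end{itemize}
Put $M=\End(V)$, so that $\g\subseteq M$. A \emph{lift of the $[p]$-mapping} is a $G$-equivariant polynomial map $m\colon\g\to\g$ over $R$ that is homogeneous of degree $p$ and induces $X\mapsto X^{[p]}$ on $\g_\Bbbk$. The lift used in \cite{So2} is $m(X)=\pi(X^p)$, where $\pi\colon M\to\g$ is the orthogonal projection for the trace form. We allow any lift. Its $i$-th iterate is denoted by $m_i$, with $m_0(X)=X$; this is the map called $m^{p^i}$ in \cite{So2}.

The first theorem is an integrality statement on all of $\g$. The second, which we derive from it, is \cite[Theorem B]{So2}.

\begin{theoremA}
Define polynomial maps $C_d\colon\g_\Q\to M_\Q$ by the identity of formal power series
\[
\exp\Bigl(\sum_{i\ge0}\frac{m_i(X)}{p^i}\,t^{p^i}\Bigr)=\sum_{d\ge0}C_d(X)\,t^d .
\]
Then every $C_d$ is defined over $R$.
\end{theoremA}

\begin{theoremB}
\leavevmode
\begin{itemize}
\item[(a)] The formula
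\[
\tilde E_p(X)=\exp\Bigl(X+\frac{m_1(X)}{p}+\frac{m_2(X)}{p^2}+\cdots\Bigr)
\]
gives a Springer isomorphism for $G_\C$.
\item[(b)] Its restriction to $\fu_\C$ is the base change of a $B$-equivariant isomorphism of $R$-schemes $\fu\xrightarrow{\sim}U$.
\item[(c)] The resulting isomorphism $\fu_\Bbbk\xrightarrow{\sim}U_\Bbbk$ extends to a generalized exponential map for $G_\Bbbk$.
\end{itemize}
\end{theoremB}

Theorem B for $GL_n$ contains the same statement for $SL_n$, for every $p$, since the two groups share $\fu$, $U$, and their nilpotent and unipotent varieties. The lift taken for $SL_n$ in \cite{So2} agrees with $X\mapsto X^p$ on nilpotent matrices, so the map $\tilde E_p$ is also the same.

\subsection{Method and Relation to Previous Work}

\subsubsection{The Earlier Proof} In \cite{So2} the classical and exceptional types are handled by different arguments. For the latter, $\tilde E_p$ is compared with the projection to $\g$ of a product of two matrix Artin--Hasse exponentials. The discrepancy is removed by the inequality $p^2>h$ and by the determination in \cite{MT} of the weights on the centralizer of a regular nilpotent element. One returns to the group through the Bardsley--Richardson isomorphism \cite{BR}. The passage from $\fu$ to the nilpotent variety relies on the description of Springer isomorphisms by regular elements (see Serre's appendix to \cite{M2}), and so on the normality of the nilpotent and unipotent varieties.

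\subsubsection{The Present Proof} We use none of these results. Although Theorem B concerns nilpotent elements, we study the exponential series on semisimple ones. On $\ft$ the series is diagonal and $m$ is a lift of Frobenius, so Dwork's lemma applies to each entry. The conjugates of $\ft_\Bbbk$ are dense in $\g_\Bbbk$, and this gives Theorem A. A truncation of the series is then an equivariant polynomial map over $R$ that agrees with $\tilde E_p$ on nilpotent elements. Being already defined on all of $\g$, it does not have to be extended. It is inverted by successive approximation, and the Witt group law is read off from ghost components.

\subsubsection{Sources} The formula for $\tilde E_p$ and the idea of lifting the $[p]$-mapping are credited to Deligne in \cite{So2}. The lift $\pi(X^p)$ is taken from that paper, and the use of $\pi$ to pass from the group to its Lie algebra from \cite{BR}. Lemma \ref{dwork} is a standard form of the lemma of Dieudonn\'e and Dwork \cite{Di,Dw}. Lemma \ref{cartan} is the usual argument for injectivity in Chevalley's restriction theorem; see \cite{CR} for that theorem over a general base. The ghost component computation in Section \ref{embedding} is the classical one for the Artin--Hasse series \cite[V.16]{Se2}, applied to matrices in \cite{M,Pr}. We include proofs of these steps. What we have not seen elsewhere is the reduction to $\ft$ in this problem, and with it Theorem A. For other approaches to related questions, see \cite{BDP} on the exponential when $p\ge h$, and \cite{Co} on Springer isomorphisms over a general base.

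\section{Preliminaries}

\subsection{Matrix Groups}\label{matrix}

We use the standard structure theory of split groups, as in \cite[II.1]{J}. In particular $G$ is smooth, $\g$ is the direct sum of $\ft$ and the root spaces, and $U$ is isomorphic as an $R$-scheme to affine space of dimension $|\Phi^+|$. Choose a basis of $V$ in which $T$ is diagonal and $U$ is upper unitriangular. Then $U$ is a closed subscheme of $M$. Over $\C$, the exponential of $G$ is the matrix exponential, and it maps $\fu_\C$ into $U_\C$. Over $\Bbbk$, the $[p]$-mapping is the $p$-th power of matrices.

For $K=\C$ or $\Bbbk$, every element of $\cN(\g_K)$ is $G(K)$-conjugate to an element of $\fu_K$, and every element of $\cU(G_K)$ to an element of $U_K$ \cite[11.10, 14.25, 14.26]{Bo}.

The form $\tr(YZ)$ on $\g$ is nondegenerate modulo $p$. This is clear in case (i). In case (ii), $M$ is the orthogonal direct sum of $\g$ and the self-adjoint matrices. In case (iii) it is the nondegeneracy of the Killing form in good characteristic \cite[I.4.8, I.5.3]{SS}. The Gram matrix is therefore invertible over $R$, and the condition
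\[
\tr(\pi(Y)Z)=\tr(YZ)\quad\text{for all }Z\in\g
\]
defines an $R$-linear projection $\pi\colon M\to\g$. It is $G$-equivariant because the form is invariant.

\subsection{Change of Base}\label{base}

If $\mathcal X$ is a smooth affine $R$-scheme, then $R[\mathcal X]$ embeds in the reduced ring $\C[\mathcal X]$. Hence a polynomial identity on $\mathcal X$ with coefficients in $R$ that holds at all complex points holds over $R$, and then also over $\Bbbk$. This applies to the identities saying that a map is equivariant, that it is a homomorphism, or that it takes values in a given closed subscheme.

\subsection{Witt Vectors and Dwork's Lemma}\label{witt}

We need three facts from \cite[II.6]{Se1}. The ghost components
\[
w_l(a)=\sum_{i=0}^{l}p^i a_i^{p^{l-i}}\qquad(0\le l<r)
\]
are additive on $\cW_r$. For $s\ge r$, truncation $\cW_s\to\cW_r$ is a homomorphism. In $\cW_r(\Bbbk)$ one has $p\cdot(a_0,\ldots,a_{r-1})=(0,a_0^p,\ldots,a_{r-2}^p)$.

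\begin{lemma}[Dieudonn\'e, Dwork]\label{dwork}
Let $A$ be a torsion-free commutative $R$-algebra, and let $\sigma$ be an endomorphism of $A$ with $\sigma(b)\equiv b^p \pmod{pA}$ for all $b\in A$. Then for every $a\in A$ the series
\[
F(t)=\exp\Bigl(\sum_{i\ge0}\frac{\sigma^i(a)}{p^i}\,t^{p^i}\Bigr)
\]
has coefficients in $A$.
\end{lemma}

\begin{proof}
Let $F^\sigma$ be obtained by applying $\sigma$ to the coefficients of $F=\sum F_dt^d$, which lie in $A\otimes\Q$. Comparing logarithms gives
\[
F(t)^p=\exp(pat)\,F^\sigma(t^p).
\]
We have $F_0=1$. Suppose that $d\ge1$ and that $P=\sum_{j<d}F_jt^j$ lies in $A[t]$. The displayed identity shows that $pF_d$ is the coefficient of $t^d$ in
\[
\exp(pat)\,P^\sigma(t^p)-P(t)^p .
\]
This series lies in $pA[[t]]$, because $p^j/j!\in pR$ for $j\ge1$ and $P^\sigma(t^p)\equiv P(t)^p$ modulo $p$. Thus $F_d\in A$.
\end{proof}

\section{Equivariant Polynomial Maps on $\g$}

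\subsection{Restricting to $\fu$ and to $\ft$}

\begin{defn}
A \emph{covariant} over an $R$-algebra $A$ is a $G_A$-equivariant polynomial map $\g_A\to M_A$, where $G$ acts by conjugation. We view it as a matrix with entries in $A[\g]$.
\end{defn}

Sums, products and homogeneous components of covariants are covariants. By Section \ref{base}, a covariant over $\Q$ with entries in $R[\g]$ is a covariant over $R$.

\begin{lemma}\label{nilradical}
Let $f$ be a covariant over $R$, homogeneous of degree $d\ge1$.
\begin{itemize}
\item[(a)] There is an integer $N\ge2$, independent of $f$, such that $f$ vanishes on $\fu$ if $d\ge N$.
\item[(b)] If $f$ takes values in $\g$, then it maps $\fu$ into $\fu$, and it vanishes on $\fu$ if $d\ge h$.
\end{itemize}
\end{lemma}

\begin{proof}
Expand $f|_\fu$ in the root coordinates $x_\alpha$, $\alpha\in\Phi^+$. By $T$-equivariance, the coefficient of $x_{\alpha_1}\cdots x_{\alpha_d}$ has weight $\alpha_1+\cdots+\alpha_d$, which has height at least $d$. Part (a) follows because $M$ has finitely many weights. Part (b) follows because the weights of positive height in $\g$ are the positive roots, whose heights are less than $h$.
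\end{proof}

\begin{lemma}\label{cartan}
\leavevmode
\begin{itemize}
\item[(a)] For $K=\C$ or $\Bbbk$, a covariant over $K$ that vanishes on $\ft_K$ is zero.
\item[(b)] Let $f$ be a covariant over $\Q$. If $f|_{\ft}$ has entries in $R[\ft]$, then $f$ is defined over $R$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) No root $\alpha$ has zero differential on $\ft_K$. For $GL_n$ the differential is a difference of two diagonal entries, and otherwise it takes the value $2\ne0$ on the coroot. So we may choose $H\in\ft_K$ with $d\alpha(H)\ne0$ for all $\alpha$. The conjugation map $G_K\times\ft_K\to\g_K$ has differential $(Y,H')\mapsto[Y,H]+H'$ at $(1,H)$, and this is surjective. The conjugates of $\ft_K$ are therefore dense in $\g_K$.

(b) Let $e\ge0$ be least such that $p^ef$ has entries in $R[\g]$. If $e>0$, then $p^ef$ reduces to a nonzero covariant over $\Bbbk$ that vanishes on $\ft_\Bbbk$, contrary to (a).
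\end{proof}

\subsection{Lifts of the $[p]$-Mapping}

For $X\in\g_\Bbbk$ the matrix $X^p=X^{[p]}$ lies in $\g_\Bbbk$ and is fixed by $\pi$. Hence $X\mapsto\pi(X^p)$ is indeed a lift of the $[p]$-mapping. From now on $m$ is any lift. The iterate $m_i$ is a $\g$-valued covariant, homogeneous of degree $p^i$. By Lemma \ref{nilradical}(b) it preserves $\fu$, and it vanishes there when $p^i\ge h$.

Let $\lambda_1,\lambda_2,\ldots\in R[\ft]$ be the linear forms given by the diagonal entries of a matrix.

\begin{prop}\label{frobenius}
The map $m$ preserves $\ft$, and the endomorphism $\sigma(b)=b\circ m$ of $R[\ft]$ satisfies $\sigma(b)\equiv b^p\pmod p$ for all $b$. Moreover, $m_i(X)$ and $m_j(X)$ commute for all $i,j$ and all $X\in\g_\C$.
\end{prop}

\begin{proof}
Since $\ft_\C$ is the set of $T_\C$-fixed points of $\g_\C$, it is preserved by $m$. By Section \ref{base} the same holds over $R$. For $H\in\ft_\Bbbk$ we have $m(H)=H^p$, whence $\sigma(\lambda_j)\equiv\lambda_j^p\pmod p$. The $\lambda_j$ generate the $R$-algebra $R[\ft]$, because $\ft$ is a direct summand of $M$ consisting of diagonal matrices. So $\sigma$ induces the Frobenius endomorphism of $\Fp[\ft]$.

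The covariant $[m_i(X),m_j(X)]$ vanishes on $\ft_\C$, so it is zero by Lemma \ref{cartan}(a).
\end{proof}

\section{The Generalized Exponential Map}

\subsection{Integrality}

\begin{proof}[Proof of Theorem A]
Each $C_d$ is a polynomial in the $m_i$ with rational coefficients, hence a covariant over $\Q$. By Proposition \ref{frobenius}, the restriction of $m_i$ to $\ft$ is the diagonal matrix with entries $\sigma^i(\lambda_j)$. The restriction of $\sum_d C_dt^d$ to $\ft$ is therefore the diagonal matrix with entries
\[
\exp\Bigl(\sum_{i\ge0}\frac{\sigma^i(\lambda_j)}{p^i}\,t^{p^i}\Bigr).
\]
These series have coefficients in $R[\ft]$ by Lemma \ref{dwork}. By Lemma \ref{cartan}(b), each $C_d$ is defined over $R$.
\end{proof}

Note that $C_d$ is homogeneous of degree $d$, with $C_0=1$ and $C_1(X)=X$. With $N$ as in Lemma \ref{nilradical}(a), we define a covariant over $R$ by
\[
E(X)=\sum_{d<N}C_d(X)=1+X+(\text{terms of degree}\ge2).
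\]
For $X\in\fu_\C$, the sum $\sum_i m_i(X)t^{p^i}/p^i$ is a polynomial in $t$ with coefficients in $\fu_\C$, so its exponential is also a polynomial in $t$. As $C_d(X)=0$ for $d\ge N$, setting $t=1$ gives
\begin{equation}\label{agrees}
E(X)=\tilde E_p(X)\in U_\C\qquad(X\in\fu_\C).
\end{equation}
By conjugation, $E=\tilde E_p$ on all of $\cN(\g_\C)$. By Section \ref{base}, $E$ restricts to a $B$-equivariant morphism of $R$-schemes $\fu\to U$.

\subsection{The Inverse Map}

\begin{lemma}\label{inverse}
There is a $G$-equivariant polynomial map $\Lambda\colon M\to\g$ over $R$ such that $\Lambda\circ E$ is the identity on $\fu$.
\end{lemma}

\begin{proof}
For $d\ge2$ we construct equivariant polynomial maps $\Lambda_d\colon M\to\g$ over $R$ such that $\Lambda_d(E(X))-X$ has no terms of degree less than $d$. Begin with $\Lambda_2(Y)=\pi(Y-1)$. Given $\Lambda_d$, let $Q$ be the component of degree $d$ of the covariant $\Lambda_d\circ E$, and put
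\[
\Lambda_{d+1}=\Lambda_d-Q\circ\Lambda_d .
\]
Modulo terms of degree greater than $d$, we have $\Lambda_d(E(X))\equiv X+Q(X)$ and $Q(\Lambda_d(E(X)))\equiv Q(X)$. So $\Lambda_{d+1}$ has the required property. By Lemma \ref{nilradical}(b), we may take $\Lambda=\Lambda_h$.
\end{proof}

\begin{prop}\label{springer}
The morphism $E\colon\fu\to U$ is an isomorphism of $R$-schemes. For $K=\C$ or $\Bbbk$, the map $E$ restricts to a Springer isomorphism for $G_K$, with inverse $\Lambda$.
\end{prop}

\begin{proof}
By Lemma \ref{inverse}, the comorphism $E^*\colon R[U]\to R[\fu]$ is surjective. Both rings are polynomial rings over $R$ in $|\Phi^+|$ variables, and a surjective endomorphism of a noetherian ring is injective. So $E\colon\fu\to U$ is an isomorphism, and its inverse is $\Lambda|_U$.

The maps $E$ and $\Lambda$ are $G$-equivariant, so they are also mutually inverse between the union of the conjugates of $\fu_K$ and the union of the conjugates of $U_K$. These unions are $\cN(\g_K)$ and $\cU(G_K)$. Both maps are polynomial, hence both are morphisms of varieties.
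\end{proof}

Together with \eqref{agrees}, this proves parts (a) and (b) of Theorem B.

\subsection{Embedding Truncated Witt Groups}\label{embedding}

The next proposition is part (c), and completes the proof.

\begin{prop}
The Springer isomorphism $\phi\colon\cN(\g_\Bbbk)\to\cU(G_\Bbbk)$ induced by $E$ is a generalized exponential map.
\end{prop}

\begin{proof}
Choose $s$ with $p^s\ge h$, so that $m_l$ vanishes on $\fu$ for $l\ge s$. Consider the morphism of $R$-schemes
\[
\Psi\colon\fu\times\cW_s\to U,\qquad \Psi(X,a)=\prod_{i=0}^{s-1}E\bigl(a_im_i(X)\bigr).
\]
Homogeneity gives $m_j(a_im_i(X))=a_i^{p^j}m_{i+j}(X)$. At complex points the matrices $m_l(X)$ commute by Proposition \ref{frobenius}, so \eqref{agrees} yields
\[
\Psi(X,a)=\exp\Bigl(\sum_{i+j<s}\frac{a_i^{p^j}}{p^j}\,m_{i+j}(X)\Bigr)
=\exp\Bigl(\sum_{l<s}\frac{w_l(a)}{p^l}\,m_l(X)\Bigr).
\]
The $w_l$ are additive, and therefore
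\[
\Psi(X,a+b)=\Psi(X,a)\Psi(X,b).
\]
By Section \ref{base}, this identity holds over $\Bbbk$ as well.

Now let $X\in\g_\Bbbk$ satisfy $X^{[p^r]}=0\ne X^{[p^{r-1}]}$. After conjugating we may assume that $X\in\fu_\Bbbk$. Since $m_i(X)=X^{[p^i]}$, we have $r\le s$, and $\Psi(X,-)$ is the composite of $\phi_X$ with the surjective truncation homomorphism $\cW_s(\Bbbk)\to\cW_r(\Bbbk)$. Hence $\phi_X$ is a homomorphism.

The differential of $\phi_X$ at $0$ is $a\mapsto\sum_{i<r}a_iX^{p^i}$. It is injective, because the nonzero powers of a nilpotent matrix are linearly independent.

Finally, $\cW_r(\Bbbk)$ is killed by $p^r$. If $\phi_X$ had a nontrivial kernel on $\Bbbk$-points, that kernel would contain an element of order $p$. By Section \ref{witt}, such an element is $(0,\ldots,0,c)$ with $c\ne0$. Its image $\phi(cX^{[p^{r-1}]})$ is different from $\phi(0)=1$, as $\phi$ is injective. Thus $\phi_X$ is injective on points and on Lie algebras, so its scheme-theoretic kernel is trivial and it is a closed embedding.
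\end{proof}

\begin{remark}
The list of groups in Section \ref{statement} entered the proof in two places only: in the existence of the equivariant projection $\pi$, and in the fact that no root has zero differential modulo $p$.
\end{remark}

\end{document}
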